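\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Eigenvalue clusters of the Landau Hamiltonian]{Eigenvalue clusters of the Landau Hamiltonian: singular potentials and complete asymptotics}
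\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decaying potential splits each Landau level into a cluster of eigenvalues. When the field strength $B$ and the index of the level grow proportionally, the cluster is known to be distributed like the averages of the potential over the classical circles, provided the potential is continuous and short-range. We prove this Szeg\H{o} limit theorem without assuming continuity, boundedness or a rate of decay. It holds for every potential in $L^p$, $1<p<\infty$, and for every non-negative potential in $L^1$, while it can fail for measures. We find the exact range of moments that converge for $L^p$ potentials, and we also let the radius of the circles tend to zero or to infinity. For Schwartz potentials we replace the limit by a complete expansion in powers of $B^{-2}$ and compute the first correction.
\end{abstract}

\maketitle
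\tableofcontents

\section{Introduction}

A charged particle in the plane, in a perpendicular magnetic field of constant strength $B>0$, is governed by the Landau Hamiltonian
\[
H_0=\tfrac12(\pi_1^2+\pi_2^2),\qquad \pi_1=-i\partial_{x_1}+\tfrac B2x_2,\quad \pi_2=-i\partial_{x_2}-\tfrac B2x_1 .
\]
Its spectrum in $L^2(\R^2)$ consists of the infinitely degenerate levels $\lambda_n=B(n+\frac12)$, $n=0,1,\dots$. The classical orbits of energy $\lambda_n$ are the circles of radius
\[
r=\sqrt{(2n+1)/B}.
\]
Let $H=H_0+V$, with $V$ real and decaying. The cluster of eigenvalues of $H$ around $\lambda_n$ is described by the compact operator
\[
\calC_n=(H-\lambda_n)\,\mathbf 1_{(-B/2,\,B/2)}(H-\lambda_n).
\]
Its classical counterpart is the circular Radon transform
\[
\wt V_r(c)=\frac1{2\pi}\int_0^{2\pi}V(c+r\omega_\theta)\,d\theta,\qquad c\in\R^2,\quad \omega_\theta=(\cos\theta,\sin\theta).
\]

The two were related by G.~Hernandez-Duenas, S.~P\'erez-Esteva, A.~Uribe and C.~Villegas-Blas in \cite{HPUV}. Their parameters are $\hbar=2/B$ and $\mathcal E=2r^2$. In our notation their theorem reads:

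\begin{theorem}[Hernandez-Duenas, P\'erez-Esteva, Uribe, Villegas-Blas]\label{thm:old}
Let $V\in\calS(\R^2)$, and let $n,B\to\infty$ with $r=r_0>0$ fixed. If $\rho\in C_0^\infty(\R)$ and $\rho(0)=0$, then
\begin{equation}\label{szego}
\lim\frac{2\pi}{B}\Tr\rho(\calC_n)=\int_{\R^2}\rho\big(\wt V_{r_0}(c)\big)\,dc .
\end{equation}
\end{theorem}

The journal version \cite{HPUV2} extends this to continuous potentials that are short-range, meaning that $|V(x)|\le C\jap x^{-\sigma}$ with $\sigma>1$, where $\jap x=\sqrt{1+|x|^2}$. To our knowledge that is the strongest result available in this regime. In this paper we ask how singular $V$ and $\rho$ may be in \eqref{szego}, what the error term is, and what happens when $r$ varies.

\begin{definition}
Let $\calV$ be the class of measurable functions $V:\R^2\to\R$ such that
\begin{equation}\label{decay}
\int_{\R^2}(|V|-\delta)_+\,dx<\infty\qquad\text{for every }\delta>0,
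\end{equation}
and whose negative part $V_-$ is form bounded with respect to $-\Delta$ with relative bound zero. For $V\in\calV$ the operator $H$ is defined as a form sum.
\end{definition}

The class $\calV$ is closed under addition. It contains every real $V\in L^p$ with $1<p<\infty$, every non-negative $V\in L^1$, and every bounded $V$ that tends to zero at infinity, however slowly. The Coulomb potentials $\pm1/|x|$ are examples. For $1\le p<\infty$ put
\[
p^*=\frac p{2-p}\quad\text{if }p\le\tfrac32,\qquad\qquad p^*=2p\quad\text{if }p\ge\tfrac32 .
\]
We can now state our main theorem.

\begin{theorem}\label{thm:main}
Let $V\in\calV$, and let $(B,n)$ run through any sequence with $B\to\infty$ and $r\to r_0\in[0,\infty)$.
\begin{enumerate}
\item[(a)] Formula \eqref{szego} holds for every bounded continuous $\rho$ that vanishes near $0$.
\item[(b)] Suppose that $V\in L^p$, $1\le p<\infty$. If $p=1$, suppose also that $V\in L^q$ for some $q\in(1,\infty)$. Then \eqref{szego} holds, with a finite limit, for every continuous $\rho$ with $|\rho(t)|\le C|t|^p$. If $r_0>0$, it suffices that
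\[
|\rho(t)|\le C\big(|t|^p+|t|^{p^*}\big).
\]
\item[(c)] These exponents are sharp. If $1<p<\infty$, $r_0>0$, and $\ell>0$ is not in $[p,p^*]$, there is a non-negative $V\in L^p$ for which $B^{-1}\Tr|\calC_n|^\ell\to\infty$.
\end{enumerate}
\end{theorem}

The case $p=1$ of (b) contains Theorem \ref{thm:old}. In (a), non-negative $L^1$ functions cannot be replaced by finite positive measures. Indeed, we will see that \eqref{szego} is false for arc length on a segment, although the circular Radon transform of that measure is an $L^1$ function.

For the potentials of Theorem \ref{thm:old} we obtain the asymptotics to all orders. We write $a\wedge b=a_1b_2-a_2b_1$ for vectors $a,b$, and $R_s$ for the counterclockwise rotation by the angle $s$.

\begin{theorem}\label{thm:exp}
Let $V\in\calS(\R^2)$, and let $n,B\to\infty$ with $r>0$ fixed. For every $\rho\in C^\infty(\R)$ with $\rho(0)=0$ there is a complete asymptotic expansion
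\[
\frac{2\pi}B\Tr\rho(\calC_n)\sim\int_{\R^2}\rho(\wt V_r)\,dc+\sum_{j=1}^\infty\beta_j(\rho)\,B^{-2j}.
\]
The first correction is
\begin{equation}\label{beta}
\beta_1(\rho)=\int_{\R^2}\Big(\rho'(\wt V_r)\,a_1-\frac1{24}\,\rho''(\wt V_r)\det\Hess\wt V_r\Big)\,dc,
\end{equation}
where, with $\partial_I=r^{-1}\partial_r$,
\begin{multline}\label{aone}
a_1(c)=\Big(\frac18\partial_I^2+\frac{r^2}{24}\partial_I^3\Big)\wt V_r(c)\\
+\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}(\pi-s)\,\big[(1-R_{-s})\nabla V(c+r\omega_{\theta+s})\big]\wedge\nabla V(c+r\omega_\theta)\,ds\,d\theta .
\end{multline}
\end{theorem}

In particular the error in Theorem \ref{thm:old} is $O(B^{-2})$, and this rate is optimal (Remark \ref{rem:rate}). The double integral in \eqref{aone} comes from the other Landau levels, so it is not seen by the compression of $V$ to the $n$-th level.

When $r\to\infty$ the circles become straight lines. Let $\bbT$ be the unit circle and let
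\[
\breve V(\omega,b)=\frac1{2\pi}\int_\R V(b\omega+t\omega^\perp)\,dt,\qquad(\omega,b)\in\bbT\times\R .
\]

\begin{theorem}\label{thm:inf}
Suppose that $|V|\le W+C\jap x^{-\sigma}$, where $\sigma>1$ and $W\in L^p$ with $1<p\le\frac32$. Along any sequence with $\inf B>0$ and $r\to\infty$,
\[
\lim\frac{2\pi}{Br}\Tr\rho(r\,\calC_n)=\int_{\bbT\times\R}\rho\big(\breve V(\omega,b)\big)\,d\omega\,db
\]
for every bounded continuous $\rho$ that vanishes near $0$. If $V\in L^p$, the same holds for every continuous $\rho$ with $|\rho(t)|\le C|t|^{p^*}$.
\end{theorem}

For fixed $B$ and continuous short-range $V$, the first assertion is the theorem of Pushnitski, Raikov and Villegas-Blas \cite{PRV}. The exponent $\frac32$ cannot be increased (Remark \ref{rem:32}). For $V\in L^{3/2}$, say, Theorems \ref{thm:main} and \ref{thm:inf} together describe, up to passing to subsequences, every limit $\lambda_n\to\infty$ with $B$ bounded below.

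The study of eigenvalue clusters by averaging goes back to Weinstein \cite{W}. Higher band invariants for the harmonic oscillator are treated in \cite{GUW}. For the Landau Hamiltonian, the limit $B\to\infty$ with $n$ fixed, which falls under $r_0=0$, is due to Raikov \cite{R}. For fixed $B$, Korotyaev and Pushnitski \cite{KP} expanded the moments of the clusters when $V\in C_0^\infty$, Lungenstrass and Raikov \cite{LR} found a different scaling for long-range potentials, and Cuenin \cite{C} obtained sharp bounds on the width of the clusters for $L^p$ potentials.

In \S2 we compare the cluster with compressions of the potential to one Landau level. We count eigenvalues instead of expanding the resolvent as in \cite{HPUV,PRV}, and this is what allows singular potentials. The compressions are analyzed in \S3, and Theorems \ref{thm:main} and \ref{thm:inf} are proved in \S4. We prove Theorem \ref{thm:exp} in \S5 and give an inverse spectral application in \S6. The appendices contain an endpoint Schatten estimate and the example of the segment.

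\section{The main lemma}

Here we show that the counting function of the cluster lies between those of two compressed potentials, up to a small error (Lemmas \ref{lem:main} and \ref{lem:error}).

Let $P_n$ be the eigenprojector of $H_0$ at $\lambda_n$, and put $T(W)=P_nWP_n$. We denote Schatten norms by $\|\cdot\|_\ell$. If $A$ is compact and self-adjoint, $\mu_1^\pm(A)\ge\mu_2^\pm(A)\ge\cdots$ are the positive eigenvalues of $\pm A$, completed by zeros, and $\calN_\pm(t;A)$ is the number of those that exceed $t>0$.

\subsection{Preliminary estimates}
The kernel of $P_n$ is
\begin{equation}\label{kernel}
\frac B{2\pi}L_n\Big(\frac B2|x-x'|^2\Big)\exp\Big(-\frac B4|x-x'|^2-\frac{iB}2\,x\wedge x'\Big),
\end{equation}
where $L_n$ is the Laguerre polynomial. Hence
\begin{equation}\label{trace}
\Tr P_kWP_k=\frac B{2\pi}\int W\,dx\qquad\text{for all $k$ and all }W\ge0 .
\end{equation}

\begin{lemma}\label{lem:schatten}
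If $1\le p<\infty$ and $p\le\ell\le p^*$, then for all $B$ and $n$
\[
\|T(W)\|_\ell\le C\,B^{\frac1p}(2n+1)^{\frac1\ell-\frac1p}\|W\|_{L^p}=C\,B^{\frac1\ell}\,r^{\frac2\ell-\frac2p}\,\|W\|_{L^p}.
\]
\end{lemma}

\begin{proof}
The point $(1/p,1/\ell)$ lies in the triangle with vertices $(0,0)$, $(1,1)$ and $(\frac23,\frac13)$. The estimate is trivial at the first vertex, follows from \eqref{trace} at the second, and is proved in Appendix \ref{app:end} at the third. Complex interpolation gives the rest.
\end{proof}

For $M\ge0$ let $V^M=\min(V,M)$ and $H^M=H_0+V^M$. If $V\in\calV$, the diamagnetic inequality shows that for every $\delta>0$
\begin{equation}\label{formbound}
|V^M|\le\delta H_0+C_{\delta,M},\qquad\text{with $C_{\delta,M}$ independent of }B .
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $V\in\calV$ and fix $B$. Then $|V^M|$ is $H_0$-form compact, and $H^M\to H$ in the norm resolvent sense as $M\to\infty$. In particular the resolvents of $H$ and $H_0$ differ by a compact operator, and $\calC_n$ is compact.
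\end{lemma}

\begin{proof}
Let $\Pi_L=P_0+\dots+P_L$. By \eqref{decay} and \eqref{trace}, each $P_k|V|P_k$ is a norm limit of trace class operators, so $|V|^{1/2}\Pi_L$ is compact. By \eqref{formbound}, $|V^M|^{1/2}H_0^{-1/2}(1-\Pi_L)\to0$ in norm as $L\to\infty$. This proves the first claim.

Take $a$ large, and put $K=H_0-V_-+a$ and $S_M=(H^M+a)^{-1}-(H+a)^{-1}$. Then $0\le S_M\le S_0$, and $S_M$ decreases strongly to $0$ by monotone convergence of forms. The convergence is in norm if $S_0$ is compact, which we now check. Write quadratic forms with square brackets and let $u=K^{-1}f$. Completing the square, and then choosing $v=\Pi_Lu$, we get
\begin{align*}
\langle S_0f,f\rangle&=\min_v\big(K[u-v]+V_+[v]\big)\\
&\le\|(1-\Pi_L)(H_0+a)^{1/2}K^{-1}f\|^2+\|V_+^{1/2}\Pi_LK^{-1}f\|^2 .
\end{align*}
Since $V_-$ is form compact, $(H_0+a)^{1/2}K^{-1}-(H_0+a)^{-1/2}$ is compact. So the operator in the first term tends to $0$ in norm as $L\to\infty$. The operator in the second term is compact. Hence $S_0$ is compact.
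\end{proof}

\subsection{Counting eigenvalues}
Consider semibounded operators $K$ whose resolvent differs from that of $H_0$ by a compact operator. If $\lambda$ is not a Landau level, let $\Xi(\lambda;K)$ be the index of the pair of projections $\mathbf 1_{(-\infty,\lambda)}(H_0)$, $\mathbf 1_{(-\infty,\lambda)}(K)$. It is the net number of eigenvalues pushed above $\lambda$ by the perturbation. We use the following standard facts, at points outside the spectra of the operators involved. See \cite{P1} and \cite[\S2]{P2}; for (i)--(iii) one may pass to resolvents, which are bounded operators with compact differences.
\begin{enumerate}
\item[(i)] If $[\lambda,\lambda']$ contains no Landau level, then $\Xi(\lambda;K)-\Xi(\lambda';K)$ is the number of eigenvalues of $K$ in $(\lambda,\lambda')$.
\item[(ii)] If $K\le K'$ as forms, then $\Xi(\lambda;K)\le\Xi(\lambda;K')$.
\item[(iii)] The index is additive over orthogonal sums. It is continuous under norm resolvent convergence of uniformly semibounded operators.
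\item[(iv)] If $FH_0^{-1/2}$ is compact, then $\Xi(\lambda;H_0\pm F^*F)=\pm\calN_\mp\big(1;F(H_0-\lambda)^{-1}F^*\big)$.
\end{enumerate}
Introduce the operators
\[
D_<=\frac2B\sum_{k<n}\frac{P_k}{n-k},\qquad D_>=\frac2B\sum_{k>n}\frac{P_k}{k-n}.
\]

\begin{lemma}\label{lem:main}
Let $V\in\calV$, $0<\eps\le1$ and $0\le M<\infty$. The value $M=\infty$ is also allowed if $|V|$ is $H_0$-form compact. Put $A^+=T(V+\eps|V|)$, $A^-=T(V^M-\eps|V^M|)$ and
\[
E=\calN_+\big(\tfrac\eps2;D_<^{1/2}|V|D_<^{1/2}\big)+\calN_+\big(\tfrac\eps2;D_>^{1/2}|V^M|D_>^{1/2}\big)+\calN_+\big(\tfrac B8;T(|V|)\big).
\]
Then for all $t>0$
\begin{equation}\label{sandwich}
\calN_\pm(t;A^\mp)-E\le\calN_\pm(t;\calC_n)\le\calN_\pm(t;A^\pm)+E .
\end{equation}
\end{lemma}

\begin{proof}
Call the three terms of $E$, in order, $E_<$, $E_>$ and $E_0$. Let $Q=1-P_n$, and let $U$ be a real potential with $|U|$ form compact. We decouple the $n$-th level by the Cauchy--Schwarz inequality, a device familiar from \cite{RW}:
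\[
T(U-\eps|U|)-\tfrac2\eps\,Q|U|Q\ \le\ U\ \le\ T(U+\eps|U|)+\tfrac2\eps\,Q|U|Q .
\]
The outer perturbations commute with $P_n$, so their indices split into two parts.

Let $0<|t|<B/2$, and discard countably many values so that $\lambda=\lambda_n+t$ avoids all the spectra that occur. On the range of $P_n$, a compact perturbation $A$ has index $\calN(t;A)$, defined as $\calN_+(t;A)$ for $t>0$ and as $-\calN_-(-t;A)$ for $t<0$. On the range of $Q$ we apply (iv) with $F=(2/\eps)^{1/2}|U|^{1/2}Q$, and use
\[
-D_<\le Q(H_0-\lambda)^{-1}\le D_> .
\]
Recall also that $|U|^{1/2}D|U|^{1/2}$ and $D^{1/2}|U|D^{1/2}$ have the same non-zero eigenvalues for $D=D_<$ or $D_>$.

For a lower bound we take $U=V^M\le V$ and use (ii). For an upper bound we take $U=V^m$, use (ii) together with $U\le V$ and $|U|\le|V|$, and let the integer $m$ tend to infinity by Lemma \ref{lem:trunc} and (iii). The result is
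\begin{equation}\label{xibound}
\calN(t;A^-)-E_>\le\Xi(\lambda_n+t;H)\le\calN(t;A^+)+E_< .
\end{equation}

Now let $0<t<\tau<B/2$, with $\tau>B/4$ and $\tau>\|\calC_n\|$. By (i),
\[
\calN_\pm(t;\calC_n)=\pm\big(\Xi(\lambda_n\pm t;H)-\Xi(\lambda_n\pm\tau;H)\big).
\]
Both $A^+$ and $A^-$ lie between $-2T(|V|)$ and $2T(|V|)$, so their counting functions are at most $E_0$ on $[B/4,\infty)$. Thus \eqref{xibound} gives \eqref{sandwich}. The discarded values of $t$ are recovered by right continuity. For $t\ge B/2$ the middle term of \eqref{sandwich} is zero and the left side is not positive.
\end{proof}

\begin{lemma}\label{lem:error}
Fix $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] If $V\in\calV$ and $M<\infty$ is fixed, then $E\le C\log(n+2)$ for all large $B$ and all $n$.
\item[(b)] Let $V\in L^p+L^q$ with $1<p,q<\infty$, let $M=\infty$, and fix $B_0>0$. Then $E=0$ whenever $B\ge B_0$ and $\lambda_n$ is large enough.
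\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split $D_>=D'+D''$, where $D'$ contains the terms with $k\le2n+1$. Then $D''\le4H_0^{-1}$ and $\|D''\|\le2/B$. By \eqref{formbound},
\[
\big\||V^M|^{1/2}D''|V^M|^{1/2}\big\|\le4\delta+2C_{\delta,M}/B<\eps/4
\]
if $\delta$ is small and $B$ is large. Hence $E_>\le\calN_+(\frac\eps4;D'^{1/2}|V|D'^{1/2})$.

Write $|V|\le1+W$ with $0\le W\in L^1$. For $D=D_<$ or $D=D'$ we have $\|D\|\le2/B$ and, by \eqref{trace},
\[
\Tr D^{1/2}WD^{1/2}\le\frac1\pi\|W\|_{L^1}\sum_{j=1}^{n+1}\frac1j .
\]
Therefore $E_<+E_>\le C\log(n+2)$ for large $B$. Similarly $E_0\le\calN_+(\frac B8-1;T(W))\le C$.

(b) Lemma \ref{lem:trunc}, applied to $-|V|$, shows that $|V|$ is form compact. Let $0\le W\in L^p$ and $\gamma=1/p-1/p^*\in(0,\frac13]$. Lemma \ref{lem:schatten} gives $\|W^{1/2}P_kW^{1/2}\|\le CB^{1/p}(k+1)^{-\gamma}$. So for $D=D_<$ or $D_>$,
\[
\|D^{1/2}WD^{1/2}\|\le CB^{\frac1p-1}\sum_{k\ne n}\frac{(k+1)^{-\gamma}}{|k-n|}\le CB^{\frac1p-1}(n+1)^{-\gamma}\log(n+2).
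\]
The same bound holds for $B^{-1}\|T(W)\|$, and it tends to $0$ as $\lambda_n\to\infty$ with $B\ge B_0$. Apply this to the $L^p$ and $L^q$ parts of $|V|$.
\end{proof}

\section{Analysis of the reduced operator}

We now find the limiting distribution of the eigenvalues of $T(V)$, first for smooth potentials and then by approximation.

\subsection{The Weyl symbol}\label{sec:weyl}
We recall the separation of variables used in \cite{PRV,HPUV}. Let $h=1/B$, and introduce the radius vector $\hat y=h(-\pi_2,\pi_1)$ and the center $\hat c=x-\hat y$. Then
\[
[\hat y_1,\hat y_2]=[\hat c_2,\hat c_1]=ih,\qquad[\hat c_j,\hat y_k]=0 .
\]
A metaplectic operator identifies $L^2(\R^2)$ with $L^2(\R)\otimes L^2(\R)$, so that $\hat y$ and $\hat c$ are the semi-classical position and momentum pairs of the two factors. We write $\Op$ for Weyl quantization in $y$, in $c$, or in both, and $\#$ for the Moyal product. Then
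\[
H_0=h^{-2}\Op(I),\quad I=\tfrac12|y|^2,\qquad\qquad V=\Op\big(V(c+y)\big).
\]
The range of $P_n$ is $e_n\otimes L^2(\R)$, where $e_n$ is the normalized Hermite function with $\Op(I)e_n=\frac12r^2e_n$. One has the classical formula
\begin{equation}\label{u}
\langle e^{i\xi\cdot\hat y}e_n,e_n\rangle=u(|\xi|),\qquad u(s)=L_n(hs^2/2)\,e^{-hs^2/4}.
\end{equation}
So for $V\in\calS$ the operator $T(V)$ acts on the second factor as $\Op(\Phi)$, where $\widehat\Phi(\xi)=u(|\xi|)\widehat V(\xi)$. The Fourier transform of $\wt V_r$ is $J_0(r|\xi|)\widehat V(\xi)$, where $J_0$ is the Bessel function.

\begin{lemma}\label{lem:bessel}
For $s\ge0$ we have $|u(s)-J_0(rs)|\le h^2\min\big(s^4/48,\ s^3/(12r)\big)$. Consequently, for $V\in\calS$,
\[
\|\Op(\Phi)-\Op(\wt V_r)\|_2\le Ch^{3/2}(1+r)^{-1}.
\]
\end{lemma}

\begin{proof}
By the equations of Laguerre and Bessel, $w=u-J_0(r\,\cdot)$ satisfies
\[
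w''+w'/s+r^2w=h^2s^2u/4,\qquad w(0)=w'(0)=0 .
\]
Let $Y=(w'^2+r^2w^2)^{1/2}$. Since $|u|\le1$, we have $(Y^2)'\le h^2s^2Y/2$, and so $Y\le h^2s^3/12$. Both pointwise bounds follow. Finally, $\|\Op(f)\|_2^2=(2\pi h)^{-1}\|f\|_{L^2}^2$.
\end{proof}

\subsection{The limiting distribution}
We treat two regimes together.
\begin{enumerate}
\item[(I)] $B\to\infty$ and $r\to r_0<\infty$. We put $\kappa=1$ and $\calA V=\wt V_{r_0}$.
\item[(II)] $\inf B>0$ and $r\to\infty$. We put $\kappa=r$ and $\calA V=\breve V$.
\end{enumerate}
Let $\nu_\pm(t;A)=\frac{2\pi}{B\kappa}\calN_\pm(t;\kappa A)$. We say that a sequence of compact operators $A$ is \emph{distributed as} a function $f$ if, for both signs and all $t>0$,
\[
|\{\pm f>t\}|\le\liminf\nu_\pm(t;A)\le\limsup\nu_\pm(t;A)\le|\{\pm f\ge t\}|<\infty .
\]
We will use Ky Fan's inequality $\nu_\pm(t+t';A+A')\le\nu_\pm(t;A)+\nu_\pm(t';A')$.

\begin{lemma}\label{lem:smooth}
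If $V\in C_0^\infty(\R^2)$, then $\|\kappa T(V)\|$ is bounded and $T(V)$ is distributed as $\calA V$.
\end{lemma}

\begin{proof}
Let $a=\kappa\wt V_r$. We claim that $\|\Op(a)\|$ is bounded and that for every integer $m\ge2$
\begin{equation}\label{moments}
\frac{2\pi h}\kappa\Tr\Op(a)^m=\frac1\kappa\int a^{\#m}\,dc\ \longrightarrow\ \int(\calA V)^m .
\end{equation}
In regime (I) this is immediate, because $a\to\wt V_{r_0}$ in $\calS$ and $h\to0$.

In regime (II), $2\pi a(c)$ is the integral of $V$ with respect to arc length over the circle $|x-c|=r$. Thus $a$ is supported in an annulus $||c|-r|\le C$, and each of its derivatives is bounded uniformly in $r$. This bounds $\|\Op(a)\|$. Moreover, for $\omega\in\bbT$,
\[
a(r\omega+z)\to\breve V(\omega,\omega\cdot z)
\]
locally uniformly in $z$, with all derivatives. The Moyal product is the oscillatory integral
\[
(f\#g)(z)=\pi^{-2}\iint f(z+\sqrt h\,z_1)\,g(z+\sqrt h\,z_2)\,e^{\pm2i\,z_1\wedge z_2}\,dz_1\,dz_2,
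\]
with a sign fixed by the orientation. Integrations by parts make it absolutely convergent, with arbitrary polynomial decay in $(z_1,z_2)$, uniformly for bounded $h$. This has two consequences. First, $|a^{\#m}(c)|\le C_m\jap{|c|-r}^{-3}$. Second, along any subsequence on which $h$ converges, we may pass to the limit in each factor of $a(r\omega+\cdot)^{\#m}$. The Moyal product of functions of the single linear form $\omega\cdot z$ is their ordinary product, whatever the value of $h$. Hence $a^{\#m}((r+b)\omega)\to\breve V(\omega,b)^m$. Now \eqref{moments} follows by dominated convergence in
\[
\frac1r\int a^{\#m}\,dc=\int_\bbT\int_{-r}^\infty a^{\#m}\big((r+b)\omega\big)\Big(1+\frac br\Big)\,db\,d\omega .
\]

By \eqref{moments} and the Weierstrass theorem, $\Op(\wt V_r)$ is distributed as $\calA V$. By Lemma \ref{lem:bessel}, $\kappa\Op(\Phi-\wt V_r)$ is bounded in Hilbert--Schmidt norm. Since $B\kappa\to\infty$, Ky Fan's inequality finishes the proof.
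\end{proof}

\begin{proposition}\label{prop:toeplitz}
Let $V$ satisfy \eqref{decay} in regime {\rm(I)}, or the hypothesis of Theorem \ref{thm:inf} in regime {\rm(II)}. Then $T(V)$ is distributed as $\calA V$.
\end{proposition}

\begin{proof}
We claim that for each $\delta>0$ there is $U\in C_0^\infty$ such that, along the whole sequence,
\begin{equation}\label{small}
\nu_+\big(\delta;T(|V-U|)\big)\le\delta\qquad\text{and}\qquad\big|\{\calA|V-U|>\delta\}\big|\le\delta .
\end{equation}
In regime (I) we can arrange that $|V-U|\le\delta/2+W$, with $W\ge0$ and $\|W\|_{L^1}\le\delta^2/2$. Then \eqref{small} follows from \eqref{trace} and Chebyshev's inequality.

In regime (II), decrease $\sigma>1$ slightly. For any $\eta>0$ we can then arrange that $|V-U|\le W+\eta\jap x^{-\sigma}$, with $W\ge0$ and $\|W\|_{L^p}\le\eta$. Since $p\le\frac32$, we have $1/p^*=2/p-1$. Lemma \ref{lem:schatten} and the Oberlin--Stein inequality \cite{OS} give, respectively,
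\begin{equation}\label{scaled}
\frac1{Br}\|rT(W)\|_{p^*}^{p^*}\le C\|W\|_{L^p}^{p^*},\qquad\|\breve W\|_{L^{p^*}}\le C\|W\|_{L^p}.
\end{equation}
Fix $\ell>\max(1,1/(\sigma-1))$. By \cite[Theorem 1.6(ii)]{PRV}, the quantity $(Br)^{-1}\|rT(\jap x^{-\sigma})\|_\ell^\ell$ is bounded uniformly in $n$ and in $B\ge B_0>0$. The Radon transform of $\jap x^{-\sigma}$ is $O(\jap b^{1-\sigma})$, so it is in $L^\ell$. Chebyshev's inequality gives \eqref{small} when $\eta$ is small.

By \eqref{small}, the sets $\{|\calA V|\ge t\}$ have finite measure. Lemma \ref{lem:smooth} and Ky Fan's inequality give, for $2\delta<t$,
\[
\limsup\nu_\pm(t;T(V))\le|\{\pm\calA U\ge t-\delta\}|+\delta\le|\{\pm\calA V\ge t-2\delta\}|+2\delta .
\]
In the same way $\liminf\nu_\pm(t;T(V))\ge|\{\pm\calA V>t+2\delta\}|-2\delta$. Let $\delta\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:inf}}

We keep the notation of the previous section, so that the two theorems can be proved at once.

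\subsection{Bounded test functions}
Fix $\eps$. In regime (I) fix $M<\infty$; then $n=O(B)$, and $E=O(\log B)$ by Lemma \ref{lem:error}(a). In regime (II) take $M=\infty$; then $V\in L^p+L^2$, and eventually $E=0$ by Lemma \ref{lem:error}(b). In both cases $E=o(B\kappa)$.

Put $f^+=\calA(V+\eps|V|)$ and $f^-=\calA(V^M-\eps|V^M|)$. Lemma \ref{lem:main} and Proposition \ref{prop:toeplitz} give
\[
|\{\pm f^\mp>t\}|\le\liminf\nu_\pm(t;\calC_n)\le\limsup\nu_\pm(t;\calC_n)\le|\{\pm f^\pm\ge t\}| .
\]
As $\eps\to0$ and $M\to\infty$, both $f^+$ and $f^-$ tend to $\calA V$ almost everywhere. They are dominated by $2\calA|V|$, whose superlevel sets have finite measure. By Fatou's lemma, $\calC_n$ is distributed as $\calA V$.

For a compact self-adjoint $A$ define the step functions
\[
\tau^\pm(s;A)=\kappa\,\mu^\pm_{\lceil B\kappa s/2\pi\rceil}(A),\qquad s>0 .
\]
Their distribution functions are $\nu_\pm(\cdot\,;A)$. So if $A$ is distributed as $f$, they converge almost everywhere to the decreasing rearrangements of $f_\pm$. Also
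\begin{equation}\label{steps}
\frac{2\pi}{B\kappa}\Tr\rho(\kappa\,\calC_n)=\sum_\pm\int_0^\infty\rho\big(\pm\tau^\pm(s;\calC_n)\big)\,ds .
\end{equation}
If $\rho$ is bounded, continuous and zero near $0$, the integrands are bounded and supported in a fixed bounded interval. Therefore \eqref{steps} tends to $\int\rho(\calA V)$. This proves Theorem \ref{thm:main}(a) and the first assertion of Theorem \ref{thm:inf}.

\subsection{Moments}
Let $V\in L^p$ as in the statements. Take $\ell=p$ if $r_0=0$, take $\ell\in\{p,p^*\}$ if $0<r_0<\infty$, and take $\ell=p^*$ in regime (II). For $W\ge0$ write $\tau_W=\tau^+(\cdot\,;T(W))$. We claim that the sequence $\tau_{|V|}$ converges in $L^\ell(0,\infty)$.

If $0\le U\in C_0^\infty$, the functions $\tau_U$ are uniformly bounded and converge almost everywhere, by Lemma \ref{lem:smooth}. By \eqref{trace} their integrals all equal $\int U=\int\calA U$, which is the integral of the limit. Hence they converge in $L^1$, and so in $L^\ell$. Next, the inequality $\sum_j|\mu_j^+(A)-\mu_j^+(A')|^\ell\le\|A-A'\|_\ell^\ell$ for $A,A'\ge0$, together with Lemma \ref{lem:schatten} or \eqref{scaled}, gives
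\[
\|\tau_{|V|}-\tau_U\|_{L^\ell}\le C\,\big\||V|-U\big\|_{L^p}
\]
uniformly along the sequence. So $\tau_{|V|}$ is a Cauchy sequence in $L^\ell$, as claimed.

By Lemmas \ref{lem:main} and \ref{lem:error}(b) with $\eps=1$, eventually
\begin{equation}\label{domination}
\mu_j^\pm(\calC_n)\le2\mu_j^+\big(T(|V|)\big)\qquad\text{for all }j .
\end{equation}
Under the stated growth conditions on $\rho$, the integrands in \eqref{steps} are therefore dominated by a sequence that converges in $L^1$. The generalized dominated convergence theorem proves Theorem \ref{thm:main}(b) and the rest of Theorem \ref{thm:inf}.

\subsection{Sharpness}
By \eqref{steps} and Fatou's lemma, Theorem \ref{thm:main}(c) follows once we find $0\le V\in L^p$ with $\wt V_{r_0}\notin L^\ell$. For $\ell<p$ take $V=\jap x^{-2/\ell}$.

Let $\ell>p^*$. For the indicator of a disc of small radius $\delta$, the ratio $\|\wt V_{r_0}\|_{L^\ell}/\|V\|_{L^p}$ is at least a constant times $\delta^{1+1/\ell-2/p}$. For the indicator of the annulus $||x|-r_0|<\delta$, it is at least a constant times $\delta^{2/\ell-1/p}$. One of these exponents is negative. So there are $V_j\ge0$ with $\|V_j\|_{L^p}\le2^{-j}$ whose circular averages have $L^\ell$ norm at least $j$. Take $V=\sum V_j$. \qed

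\begin{remark}\label{rem:32}
For $p>\frac32$ the right side in Theorem \ref{thm:inf} can be infinite. Choose $\frac12<\beta<\min(1,p-1)$, and let $V_L$ be $1/L$ times the indicator of an $L\times L^\beta$ rectangle. Then $\|V_L\|_{L^p}^p=L^{1+\beta-p}$. On the lines that cross both short sides we have $\breve V_L\ge1/2\pi$, and these lines have measure of order $L^{2\beta-1}$. So $V=\sum_{j\ge1}V_{2^j}$ is in $L^p$, while $|\{\breve V\ge1/2\pi\}|=\infty$.
\end{remark}

\section{Proof of Theorem \ref{thm:exp}}

In this section $V\in\calS$, the radius $r>0$ is fixed, and $h=r^2/(2n+1)$. We carry Weinstein's averaging method \cite{W} to all orders, keeping track of the parity in $h$. We use the semi-classical calculus of \cite[Chapters 7 and 8]{DS}.

\subsection{Averaging}
Let $\Sigma$ be the space of real smooth functions $b(c,y)$ such that
\[
|\partial^\alpha b(c,y)|\le C_{\alpha,N}\jap c^{-N}\jap y^N\qquad\text{for all $\alpha$ and all }N\ge0 .
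\]
It contains $v(c,y)=V(c+y)$, and it is stable under products, derivatives and rotations of $y$. Taking $N=0$ shows that $\Op(b)$ is bounded uniformly in $h$. Let $\bar b$ be the average of $b$ over the rotations of $y$, and call $b$ \emph{radial} if $b=\bar b$. The Poisson bracket is
\[
\{f,g\}=\nabla_yf\wedge\nabla_yg-\nabla_cf\wedge\nabla_cg,
\]
and $\{I,\cdot\}=\partial_\theta$ is the angular derivative in $y$. For $b\in\Sigma$ the function
\begin{equation}\label{homological}
g(c,y)=\frac1{2\pi}\int_0^{2\pi}(\pi-s)\,b(c,R_sy)\,ds
\end{equation}
belongs to $\Sigma$ and satisfies $\partial_\theta g=\bar b-b$ and $\bar g=0$.

\begin{lemma}\label{lem:nf}
For each $K\ge2$ there are a unitary operator $\mathcal U$ and radial symbols $w_j\in\Sigma$, the latter independent of $h$, such that in operator norm
\[
\mathcal UH\mathcal U^*=H_0+\sum_{j<K}h^{2j}\Op(w_j)+O(h^{2K}).
\]
On $|y|=r$ we have $w_0=\wt V_r$, and $w_1$ is the term on the second line of \eqref{aone}.
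\end{lemma}

\begin{proof}
For $g\in\Sigma$ let $\mathrm{ad}_gX=ih[\Op(g),X]$. Since $I$ is quadratic, $\mathrm{ad}_gH_0=\Op(\partial_\theta g)$ exactly. This operator is bounded, so the unitary group generated by $\Op(g)$ preserves the domain of $H_0$. Only the odd terms of the Moyal product contribute to a commutator. Hence, for $b\in\Sigma$, the operator $\mathrm{ad}_g\Op(b)$ has a norm expansion in even powers of $h$ with symbols in $\Sigma$, starting with $-h^2\Op\{g,b\}$.

Suppose that $H$ has been conjugated to $H_0+\sum_{j<K}h^{2j}\Op(b_j)+O(h^{2K})$, with $b_j\in\Sigma$ and with $b_j$ radial for $j<m$. Define $g$ by \eqref{homological} with $b=b_m$, and conjugate by $\exp(ih^{2m+1}\Op(g))$. Taylor's formula for $\exp(h^{2m}\mathrm{ad}_g)$ gives an operator of the same form. The coefficients with $j<m$ are unchanged, and $b_m$ is replaced by $b_m+\partial_\theta g=\bar b_m$. After $K$ steps we obtain the expansion.

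In the first step $b_0=v$, so $w_0=\bar v$. After that step the coefficient of $h^2$ is
\[
-\{g,v\}-\tfrac12\{g,\bar v-v\}=-\tfrac12\{g,v+\bar v\}.
\]
The average of $\{g,\bar v\}$ is $\{\bar g,\bar v\}=0$. Thus $w_1=-\frac12\overline{\{g,v\}}$. It remains to insert \eqref{homological} and
\[
\{V(c+R_sy),V(c+y)\}=\big[(R_{-s}-1)\nabla V(c+R_sy)\big]\wedge\nabla V(c+y).\qedhere
\]
\end{proof}

\subsection{Restriction to a Landau level}
For $w\in\Sigma$ the compression of $\Op(w)$ to $e_n\otimes L^2(\R)$ has the Weyl symbol
\[
(\Lambda w)(c)=\big\langle\Op(w(c,\cdot))e_n,e_n\big\rangle .
\]
The next lemma develops the Taylor expansion argument of \cite[\S4.3]{HPUV} into a recursion.

\begin{lemma}\label{lem:level}
For $w\in\Sigma$ the functions $\Lambda w$ are bounded in $\calS(\R^2)$ as $h\to0$. If $w$ is radial, $\Lambda w$ has a complete expansion in $\calS(\R^2)$ in powers of $h^2$, which begins with
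\[
\Lambda w=\Big(w+h^2\Big(\frac18\partial_I^2+\frac I{12}\partial_I^3\Big)w\Big)\Big|_{|y|=r}+O(h^4).
\]
\end{lemma}

\begin{proof}
Let $I_0=r^2/2$. We have $e_n=(1+I_0)^N(1+\Op(I))^{-N}e_n$. By the symbol calculus, the norm of $\Op(\partial_c^\alpha w(c,\cdot))(1+\Op(I))^{-N}$ is $O(\jap c^{-2N})$. This proves the first claim.

Let $w$ be radial. Since $r>0$, we can write $w=w|_{|y|=r}+(I-I_0)q$ with $q\in\Sigma$ radial. In the $y$ variables one has exactly
\[
(I-I_0)\#q=(I-I_0)q-\tfrac18h^2\Delta_yq .
\]
The left side is annihilated by $\Lambda$, because $\Op(I-I_0)e_n=0$. Therefore
\[
\Lambda w=w|_{|y|=r}+h^2\Lambda\big(\tfrac18\Delta_yq\big).
\]
As $\Delta_yq$ is again a radial element of $\Sigma$, this identity can be iterated. Finally, $\Delta_yq=2I\partial_I^2q+2\partial_Iq$, and at $I=I_0$ we have $\partial_Iq=\frac12\partial_I^2w$ and $\partial_I^2q=\frac13\partial_I^3w$.
\end{proof}

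\subsection{Traces}
Let $H'=H_0+\sum_{j<K}h^{2j}\Op(w_j)$. It commutes with $P_n$, because the $w_j$ are radial. Both $H$ and $H'$ are uniformly bounded perturbations of $H_0$. So for small $h$ their $n$-th cluster operators are given by resolvent integrals over a circle of fixed radius about $\lambda_n$, at distance at least $1$ from both spectra. By Lemma \ref{lem:nf}, these cluster operators agree up to $O(h^{2K})$ after conjugation by $\mathcal U$. Lemma \ref{lem:level} now provides real functions $a_j\in\calS(\R^2)$, with $a_0=\wt V_r$ and $a_1$ as in \eqref{aone}, such that
\begin{equation}\label{eigs}
\sup_j|\mu_j^\pm(\calC_n)-\mu_j^\pm(\Op(a))|=O(h^{2K}),\qquad a=\sum_{j<K}h^{2j}a_j .
\end{equation}

We also need to control the small eigenvalues. Let $Z=\Op(1+|c|^2)$, whose eigenvalues are $1+h(2j-1)$, $j\ge1$. If $f$ stays bounded in $\calS$, then $\Op(f)Z^2$ stays bounded, so $\mu_j^\pm(\Op(f))\le C(hj)^{-2}$. This applies to $\Op(a)$. By Lemma \ref{lem:level} it also applies to $T(W)$, where $W$ is a Schwartz function with $W\ge|V|$. (One obtains such a $W$ by mollifying $x\mapsto\sup_{|x'-x|\le1}|V(x')|$.) By \eqref{domination} the same bound then holds for $\calC_n$. Since $\rho$ is locally Lipschitz, \eqref{eigs} gives
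\begin{equation}\label{compare}
|\Tr\rho(\calC_n)-\Tr\rho(\Op(a))|\le C\sum_{j\ge1}\min\big(h^{2K},(hj)^{-2}\big)=O(h^{K-1}).
\end{equation}

Write $\rho(t)=t\rho_1(t)$ on an interval containing the spectra, with $\rho_1\in C_0^\infty$. By the functional calculus \cite[Chapter 8]{DS}, the symbol of $\rho_1(\Op(a))$ has a complete expansion among the symbols with bounded derivatives. Hence the symbol of $\rho(\Op(a))=\Op(a)\rho_1(\Op(a))$ has a complete expansion in $\calS$. Its coefficients are obtained from the formal Moyal inverse of $z-a$. Replacing $h$ by $-h$ reverses the order of Moyal products and leaves $a$ unchanged. As the formal inverse is unique and two-sided, it is even in $h$. So only even powers occur. The first two terms are given by the known formula \cite{G}
\[
\rho(a_0)+h^2\Big(\rho'(a_0)a_1-\frac18\rho''(a_0)\det\Hess a_0-\frac1{24}\rho'''(a_0)\,\nabla a_0\cdot\mathsf M\nabla a_0\Big),
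\]
where $\mathsf M$ is the cofactor matrix of $\Hess a_0$. The rows of $\mathsf M$ are divergence free, so
\[
\int\rho'''(a_0)\,\nabla a_0\cdot\mathsf M\nabla a_0\,dc=-2\int\rho''(a_0)\det\Hess a_0\,dc .
\]
We have $2\pi h\Tr\Op(f)=\int f$, and $K$ in \eqref{compare} is arbitrary. This proves the expansion and \eqref{beta}. \qed

\begin{remark}\label{rem:rate}
The coefficient $\beta_1$ is not identically zero. Take $\rho(t)=t^2$ and replace $V$ by $\delta V$. Since $\int\det\Hess a_0=0$,
\[
\beta_1=\frac{2\delta^2}{(2\pi)^2}\int|\widehat V(\xi)|^2J_0(r|\xi|)\Big(\frac18\partial_I^2+\frac{r^2}{24}\partial_I^3\Big)J_0(r|\xi|)\,d\xi+O(\delta^3).
\]
The factor multiplying $|\widehat V|^2$ is $|\xi|^4/64+O(|\xi|^6)$. So $\beta_1>0$ if $\widehat V\not\equiv0$ is supported near the origin and $\delta>0$ is small.
\end{remark}

\section{An inverse spectral result}

Call two potentials isospectral if, for all large $B$, the corresponding operators have the same discrete eigenvalues with the same multiplicities. It is shown in \cite{HPUV} that isospectral Schwartz potentials have equal Sobolev norms. With Theorem \ref{thm:main} we can identify certain potentials within all of $L^2$. The use of an isoperimetric argument for such a purpose follows \cite{DHV}.

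\begin{theorem}
Let $V\in W^{1,2}(\R^2)$ be non-negative, radial and non-increasing in $|x|$, with $\nabla V\ne0$ almost everywhere on $\{0<V<\operatorname{ess\,sup}V\}$. If a real potential $V'\in L^2(\R^2)$ is isospectral to $V$, then $V'$ is a translate of $V$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:main}(a) with $r_0=0$ shows that $V'\ge0$ and that $V$ is the symmetric decreasing rearrangement of $V'$. By part (b) with $p=2$, the quantity
\[
m(r)=\int\wt V_r^{\,2}\,dc=(2\pi)^{-2}\int J_0(r|\xi|)^2|\widehat V(\xi)|^2\,d\xi,\qquad r\ge0,
\]
is the same for $V$ and $V'$. We have $0\le1-J_0(s)^2\le s^2/2$, and $1-J_0(s)^2\sim s^2/2$ as $s\to0$. So for any $L^2$ potential, $2(m(0)-m(r))/r^2$ tends as $r\to0$ to its Dirichlet integral, finite or not. Hence $V'\in W^{1,2}$ and $\|\nabla V'\|_{L^2}=\|\nabla V\|_{L^2}$. Thus $V'$ gives equality in the P\'olya--Szeg\H{o} inequality. Under our assumption on the critical set of $V$, the Brothers--Ziemer theorem \cite{BZ} (see also \cite{BF}) states that $V'$ is a translate of $V$.
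\end{proof}

\appendix

\section{The endpoint Schatten estimate}\label{app:end}

We prove the remaining case of Lemma \ref{lem:schatten}, namely
\begin{equation}\label{endpoint}
\|P_nWP_n\|_3\le CB^{2/3}(2n+1)^{-1/3}\|W\|_{L^{3/2}} .
\end{equation}
With the operator norm on the left, this is the theorem of Koch and Ricci \cite{KR}. The interpolation method is that of Frank and Sabin \cite{FS}, which Ghosh and Swain \cite{GS} have also applied to these projectors. We give a proof of the exact form we need, without claiming priority for it.

By scaling, linearity and density we may assume that $B=1$ and $W=f^2$, where $f\ge0$ is an integrable simple function. Let $N=n+\frac12$ and
\[
m_z(\tau)=(z+1)\int_0^1t^z(1-t)e^{-it\tau}\,dt=-\int_0^1t^{z+1}\frac d{dt}\big[(1-t)e^{-it\tau}\big]\,dt .
\]
The last expression is holomorphic for $\re z>-2$. Put $M_z=m_z(H_0-N)$. Since $2\re m_0(\tau)=4\sin^2(\tau/2)/\tau^2$, we have $P_n\le M_0+M_0^*$. It is therefore enough to bound $\|fM_0f\|_3$.

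\emph{An operator bound.} For $-1<\re z\le\frac12$, split the first integral at $t_0=\min(1,1/|\tau|)$. Integrate by parts, taking the primitive of $(z+1)t^z$ on $(0,t_0)$ and that of $e^{-it\tau}$ on $(t_0,1)$. This gives $|m_z(\tau)|\le C(1+|z|)^2$ for all real $\tau$. By continuity,
\begin{equation}\label{line1}
\|M_z\|\le C(1+|z|)^2,\qquad-1\le\re z\le\tfrac12 .
\end{equation}

\emph{A kernel bound.} Let $\re z=\frac12$. By Mehler's formula the kernel of $e^{-itH_0}$ is
\[
\frac1{4\pi i\sin(t/2)}\exp\Big(\frac i4|x-x'|^2\cot\frac t2-\frac i2\,x\wedge x'\Big).
\]
So $|M_z(x,x')|=\frac{|z+1|}{4\pi}\big|\int_0^1\alpha\,e^{i\psi}\,dt\big|$, where
\[
\alpha(t)=\frac{t^z(1-t)}{\sin(t/2)},\qquad\psi(t)=Nt+d\cot\frac t2,\qquad d=\tfrac14|x-x'|^2 .
\]
We have $|\alpha|\le Ct^{-1/2}$ and $|\alpha'|\le C(1+|z|)t^{-3/2}$. Also
\[
N-\psi'=\frac d{2\sin^2(t/2)},\qquad\psi''=(N-\psi')\cot\frac t2\ge0 .
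\]
The range $t\le1/N$ contributes $O(N^{-1/2})$. The rest consists of at most two intervals on which $|\psi'|\ge N/2$ and at most one on which $|\psi'|\le N/2$. On such an interval, with left endpoint $t_1\ge1/N$, the supremum and the variation of $\alpha$ are at most $C(1+|z|)t_1^{-1/2}$. On an interval of the first kind, van der Corput's lemma supplies a factor $C/N$. On the interval of the second kind, $N/2\le N-\psi'\le3N/2$. Hence $t\le Ct_1$ and $\psi''\ge N/(Ct_1)$ there, and van der Corput's lemma supplies a factor $C(t_1/N)^{1/2}$. Altogether
\begin{equation}\label{line2}
|M_z(x,x')|\le C(1+|z|)^2N^{-1/2},\qquad\re z=\tfrac12 .
\end{equation}

\emph{Interpolation.} Consider the analytic family $e^{z^2}f^{1+z}M_zf^{1+z}$, where the powers of $f$ are set to zero on $\{f=0\}$. On $\re z=-1$ its operator norm is at most $C$, by \eqref{line1}. On $\re z=\frac12$ its Hilbert--Schmidt norm is at most $CN^{-1/2}\|f\|_{L^3}^3$, by \eqref{line2}. The three lines theorem in Schatten classes gives $\|fM_0f\|_3\le CN^{-1/3}\|f\|_{L^3}^2$. This proves \eqref{endpoint}.

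\section{A potential supported on a segment}

Let $F$ be the operator of restriction to $\Gamma=[0,L]\times\{0\}$, with values in $L^2(0,L)$. Then $FH_0^{-1/2}$ is compact, and $H=H_0+F^*F$ is the Landau Hamiltonian perturbed by arc length on $\Gamma$. Fix $r>0$.

The circular Radon transform of this measure is the image of $dx\,d\theta/2\pi$ under the map $(x,\theta)\mapsto(x,0)+r\omega_\theta$. The Jacobian is non-zero almost everywhere. So the transform is an $L^1$ function $f$, positive almost everywhere on the range of the map. Each horizontal section of that range at a height in $(-r,r)$ is a union of two distinct intervals of length $L$. Hence $|\{f>0\}|>2rL$. The next proposition therefore shows that \eqref{szego} fails for some $\rho\in C_0^\infty(0,\infty)$ with $0\le\rho\le1$.

\begin{proposition}
As $n,B\to\infty$ with $r$ fixed, for every $t>0$,
\[
\limsup\frac{2\pi}B\,\calN_+(t;\calC_n)\le2rL .
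\]
\end{proposition}

\begin{proof}
We repeat the proof of the upper bound in \eqref{xibound}, with $\eps=1$ and with $F$ in place of $|U|^{1/2}$. Here $\Xi(\cdot\,;H)\ge0$, and $\Tr FP_kF^*=BL/2\pi$ by \eqref{kernel}. We obtain
\[
\calN_+(t;\calC_n)\le\calN_+(t/2;FP_nF^*)+O(\log n).
\]
By \eqref{kernel} and \eqref{u},
\[
FP_nF^*=\frac B{2\pi}\int_\R\langle\,\cdot\,,\varphi_y\rangle\varphi_y\;|e_n(y)|^2\,dy,\qquad\varphi_y(x)=e^{iBxy}.
\]
By Lemma \ref{lem:bessel}, the characteristic functions of the probability measures $|e_n|^2dy$ converge to $J_0(r\,\cdot)$. So these measures converge weakly to the arcsine law on $[-r,r]$.

Fix $\delta>0$. Let $S$ be the projector in $L^2(0,L)$ onto the span of the functions $e^{2\pi ijx/L}$, $j\in\mathbb Z$, with $|2\pi j/L|\le B(r+2\delta)$. Computing Fourier coefficients, we find $\|(1-S)\varphi_y\|^2=O(1/B)$ uniformly for $|y|\le r+\delta$. Hence $\Tr(1-S)FP_nF^*(1-S)=o(B)$. By the min-max principle,
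\[
\calN_+(t/2;FP_nF^*)\le\operatorname{rank}S+o(B)=\frac B{2\pi}\,2L(r+2\delta)+o(B).
\]
Let $\delta\to0$.
\end{proof}

\end{document}
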